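\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}

\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\pr}{pr}
\newcommand{\E}{\mathfrak E}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathfrak M}
\newcommand{\I}{\mathcal I}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Fin}{\mathrm{Fin}}

\newtheorem{ut}{Theorem}
\newtheorem{ul}[ut]{Lemma}
\newtheorem{uc}[ut]{Corollary}
\newtheorem{up}{Proposition}
\newtheorem{uq}{Question}
\theoremstyle{definition}
\newtheorem{ur}{Remark}

\begin{document}

\title[Homeomorphism groups of pseudoboundaries]{Homeomorphism groups of pseudoboundaries and the hyperspace of Erd\H{o}s space}
\author{Claude}
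\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $n\geq 2$ and $0\leq k<n$, the group of homeomorphisms of $\R^n$ which preserve the $k$-dimensional universal pseudoboundary is homeomorphic to the hyperspace $\K(\E)$ of compact subsets of Erd\H{o}s space. This completes the classification begun by Dijkstra and van Mill, who settled the case $n=1$. The same result holds in the Hilbert cube. The proof rests on a topological characterization of $\K(\E)$, from which we also deduce that $\K(\E)$ is homogeneous and is the stable space for the coanalytic almost zero-dimensional spaces.
\end{abstract}

\maketitle

\section{Introduction}

By a space we mean a non-empty separable metrizable space, and $X\simeq Y$ means that $X$ and $Y$ are homeomorphic.

If $M$ is a manifold, then $\HH(M)$ is its homeomorphism group with the compact-open topology, and for $B\subset M$ we put
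$$\HH(M,B):=\{f\in\HH(M):f(B)=B\}.$$
The \textbf{hyperspace} $\K(X)$ consists of the non-empty compact subsets of $X$ and carries the Vietoris topology. The \textbf{Erd\H{o}s space} $\E$ is the set of vectors in $\ell^2$ with all coordinates rational.

Let $0\leq k<n$, and let $N^n_k$ be the N\"obeling space of points in $\R^n$ with at most $k$ rational coordinates. The tame compacta of dimension at most $k$ form the family
$$\M^n_k:=\{f(S):f\in\HH(\R^n)\text{ and }S\subset N^n_k\text{ is compact}\}.$$
The \textbf{universal pseudoboundary} $B^n_k$ of Geoghegan and Summerhill \cite{gs} is the absorber for this family (see \cite{fake,dmm}; the definition is recalled in Section 4). It is a dense $k$-dimensional $\sigma$-compact set, unique up to a homeomorphism of $\R^n$. For instance, $B^n_0$ is a countable dense union of tame Cantor sets.

Dijkstra and van Mill obtained the following results in 2006 and 2010.

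\begin{up}[\cite{line}]\label{p1}
$\HH(\R,\Q)\simeq\Q^\omega$ and $\HH(\R,B^1_0)\simeq\K(\Q)$.
\end{up}

\begin{up}[\cite{mem}]\label{p2}
If $D$ is a countable dense subset of $M$, where $M$ is $\R^n$ with $n\geq2$ or the Hilbert cube, then $\HH(M,D)\simeq\E$.
\end{up}

They showed in \cite{line} that Proposition \ref{p1} does not extend to $n\geq 2$. Proposition \ref{p2} supplies the correct higher-dimensional statement for countable dense sets, but the corresponding problem for pseudoboundaries was left open.

\begin{uq}\label{q1}
What is the topological type of $\HH(\R^n,B^n_k)$ when $n\geq 2$?
\end{uq}

There is a similar gap in the theory of hyperspaces. Michalewski \cite{mic} characterized $\K(\Q)$ and proved that it is homogeneous. Zaragoza \cite{z1,z2} proved that the symmetric products of $\E$ and its hyperspace of finite sets are homeomorphic to $\E$. The full hyperspace $\K(\E)$ is not Borel, so the characterizations of $\E$ used in those papers cannot identify it.

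\begin{uq}\label{q2}
What is the topological type of $\K(\E)$? Is it homogeneous?
\end{uq}

We answer both questions by showing that
$$\HH(\R^n,B^n_k)\simeq\K(\E)\simeq\K(\Q)\times\E$$
whenever $n\geq2$ and $0\leq k<n$ (Theorem \ref{hyper} and Corollary \ref{main}). The result on groups holds for a general class of absorbers in manifolds, including Hilbert cube manifolds (Theorem \ref{group}).

An intersection of clopen sets is called a \textbf{C-set}, and a space in which every point has a neighborhood basis of C-sets is \textbf{almost zero-dimensional}. Our main tool is a characterization of $Z\times \E$ among almost zero-dimensional spaces, valid for zero-dimensional spaces $Z$ of arbitrarily high complexity (Theorem \ref{char}). It implies that $X\times\K(\E)\simeq\K(\E)$ for every coanalytic almost zero-dimensional space $X$ (Corollary \ref{stable}). In other words, $\K(\E)$ is \textbf{stable} for its class. Lipham \cite{lip} proved that $\E$ is not stable for the almost zero-dimensional $F_{\sigma\delta}$-spaces.

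\section{A characterization of $Z\times\E$}

A \textbf{witness topology} on $X$ is a coarser zero-dimensional separable metrizable topology $\W$ such that each point of $X$ has a neighborhood basis of $\W$-closed sets. We write $X_\W$ for $(X,\W)$. Witness topologies exist precisely on the almost zero-dimensional spaces \cite[Remark 2.4]{mem}. By the Lindel\"of property, open subsets of $X$ are $F_\sigma$ in $X_\W$, and C-sets are countable intersections of clopen sets. Adjoining to $\W$ countably many clopen subsets of $X$ and their complements produces another witness topology. In this way we can make a given C-set closed, as in \cite[proof of Theorem 1]{lip}, or make a given continuous map from $X$ into a zero-dimensional space continuous in the witness topology.

\begin{up}[{\cite[Theorem 4.19]{mem}}]\label{ret}
Every non-empty C-set in an almost zero-dimensional space is a retract of that space.
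\end{up}

Let
$$P:=\Big\{z=(z_i)_{i\geq1}: z_i\in\{0,1\}\text{ and }\|z\|:=\sum_{i\geq 1} z_i/i<\infty\Big\},$$
with the metric $d(z,z')=\sum|z_i-z_i'|/i$. The points of finite support are dense in $P$, and every bounded, coordinatewise increasing sequence in $P$ converges. The first lemma is Erd\H{o}s' argument \cite{erd}.

\begin{ul}\label{erdos}
Every non-empty clopen subset of $P$ is unbounded.
\end{ul}

\begin{proof}
Suppose that $O$ is bounded, clopen and non-empty. Pick $z^0\in O$ of finite support. Given $z^j\in O$ of finite support, take $l>j$ beyond its support and change the coordinates $l,l+1,\ldots$ to $1$, one at a time. We eventually leave $O$. Let $z^{j+1}$ be the last point before the first exit. Then $d(z^{j+1},P\setminus O)\leq 1/(j+1)$. The sequence $(z^j)$ is increasing and bounded, so it converges to a boundary point of $O$, a contradiction.
\end{proof}

Let $Z$ be a zero-dimensional space. Call $Z$ \textbf{ample} if every non-empty open subset of $Z$ contains a copy of $Z\times\Q^\omega$ which is closed in $Z$. Call a space $X$ \textbf{$Z$-rich} if it has an open cover $\U$ with the following property. For every non-empty open $W\subset X$ there are continuous maps $F:Z\times P\to X$ and $\pi:X\to Z$ such that:
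\begin{enumerate}[label=(R\arabic*)]
\item $F(Z\times\{0\})\subset W$;
\item $\pi(F(a,z))=a$ for all $a\in Z$ and $z\in P$;
\item $\{z\in P:F(a,z)\in U\}$ is bounded for each $a\in Z$ and $U\in\U$.
\end{enumerate}

We will refine witness topologies repeatedly, and the next lemma says that this does no harm.

\begin{ul}\label{finer}
Let $Z$ be ample, and let $\W\subset\W'$ be witness topologies on $X$. If $X_\W$ embeds as a closed subset of $Z$, then $X_{\W'}$ embeds as a closed nowhere dense subset of $Z$.
\end{ul}

\begin{proof}
Let $\{O_j:j<\omega\}$ be a clopen basis for $\W'$. The map $x\mapsto(x,(1_{O_j}(x))_j)$ embeds $X_{\W'}$ into $X_\W\times2^\omega$. Its image is $G_\delta$ because each $O_j$ and each $X\setminus O_j$ is $F_\sigma$ in $X_\W$. A $G_\delta$-subset $\bigcap G_j$ of a zero-dimensional space $T$ embeds as a closed subset of $T\times\omega^\omega$: partition each open set $G_j$ into clopen subsets of $T$, and record which piece contains a given point. Thus $X_{\W'}$ embeds as a closed subset of $Z\times2^\omega\times\omega^\omega\simeq Z\times\mathbb Z^\omega$. The latter is closed and nowhere dense in $Z\times\Q^\omega$, which embeds as a closed subset of $Z$.
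\end{proof}

Almost zero-dimensional spaces can be described by semicontinuous functions; see \cite{ad} and \cite[Chapters 4 and 5]{mem}. We include a proof of the version that we need.

\begin{ul}\label{height}
Let $\W$ be a witness topology on $X$, and let $\U$ be an open cover of $X$. There is a continuous $\varphi:X\to[0,\infty)$ such that:
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $\varphi$ is lower semicontinuous on $X_\W$;
\item if $x_j\to x$ in $X_\W$ and $\varphi(x_j)\to\varphi(x)$, then $x_j\to x$ in $X$;
\item each set $\{\varphi\leq t\}$ is covered by finitely many members of $\U$.
\end{enumerate}
\end{ul}

\begin{proof}
Let $\rho$ be a metric for $\W$. Suppose that $E\neq\varnothing$ is $\W$-closed and $W\supset E$ is open in $X$. Choose $\W$-closed sets $N_j\subset W$ whose interiors in $X$ cover $E$. Then
$$E':=E\cup\bigcup_{j<\omega}\{x\in N_j:\rho(x,E)\leq2^{-j}\}$$
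is $\W$-closed and $E\subset\Int E'\subset E'\subset W$. Iterating as in Urysohn's lemma, we get $\W$-closed sets $E_r\subset W$, for dyadic $r\in[0,1]$, such that $E_1=E$ and $E_r\subset\Int E_s$ when $r>s$. The function $f(x)=\sup(\{0\}\cup\{r:x\in E_r\})$ is continuous on $X$ and upper semicontinuous on $X_\W$. It equals $1$ on $E$ and $0$ off $W$.

Choose such functions $f_i$, $i\geq1$, so that the sets $\{f_i>0\}$ form a basis for $X$ refining $\U$. Put $\varphi=-\log\sum2^{-i}f_i$. Then $\varphi$ is continuous and (H1) holds. For (H2), note that both $2^{-i}f_i$ and the sum of the remaining terms are upper semicontinuous on $X_\W$. Convergence of the whole sum therefore forces $f_i(x_j)\to f_i(x)$ for each $i$, whence $x_j\to x$ in $X$. Finally, if $2^{-l}<e^{-t}$ then $\{\varphi\leq t\}\subset\bigcup_{i\leq l}\{f_i>0\}$. This gives (H3).
\end{proof}

In the next three lemmas, $X$ and $Y$ are $Z$-rich spaces with fixed witness topologies. Let $\varphi:X\to[0,\infty)$ and $\psi:Y\to[0,\infty)$ be given by Lemma \ref{height}, applied to these topologies and to the covers in the definition of richness. A \textbf{weak topology} will mean any witness topology finer than the fixed one. Conditions (H1) and (H2) hold for every weak topology. For a non-empty subset $O$ of $X$ or of $Y$, let $m(O)$ be the infimum of $\varphi$ or of $\psi$ on $O$. The roles of $X$ and $Y$ may be exchanged in each lemma.

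\begin{ul}\label{ivt}
Let $F:Z\times P\to Y$ be continuous and satisfy \textup{(R3)}. If $a\in Z$, $O\subset P$ is clopen, and $t>\psi(F(a,z))$ for some $z\in O$, then $t=\psi(F(a,z'))$ for some $z'\in O$. Consequently, $(m(V),\infty)\subset\psi(V)$ for every non-empty clopen $V\subset Y$.
\end{ul}

\begin{proof}
If the value $t$ is omitted, then $\{z'\in O:\psi(F(a,z'))<t\}$ is non-empty and clopen. It is bounded by (H3) and (R3), contrary to Lemma \ref{erdos}. For the second assertion, let $t>m(V)$. Take $F$ for the open set $V\cap\{\psi<t\}$, fix $a\in Z$, and let $O=\{z:F(a,z)\in V\}$.
\end{proof}

\begin{ul}\label{emb}
Let $A\neq\varnothing$ be closed and nowhere dense in $Z$, let $V\subset Y$ be non-empty and clopen, and let $\chi:A\to\R$ be lower semicontinuous with $\inf\chi>m(V)$. Then there are a weak topology $\W$ on $Y$ in which $V$ is clopen, and a closed embedding $h:A\to Y_\W$, such that $h(A)\subset V$, $\psi\circ h=\chi$, and $h(A)$ is nowhere dense in $Y$.
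\end{ul}

\begin{proof}
Fix $t$ with $m(V)<t<\inf\chi$. Since $\chi$ is lower semicontinuous, there are continuous functions $t=\chi_0<\chi_1<\cdots$ on $A$ which converge pointwise to $\chi$. Take $F$ and $\pi$ for the open set $V\cap\{\psi<t\}$. Let $\W$ be a weak topology in which $V$ is clopen and $\pi$ is continuous, and let $\rho$ be a metric for $\W$.

We construct locally constant maps $s_n:A\to P$ with finitely supported values. Write $h_n(a)=F(a,s_n(a))$. We start with $s_0=0$, so that $h_0(A)\subset V$ and $\psi\circ h_0<\chi_0$. For $n\geq1$ and $a\in A$ we require:
\begin{itemize}
\item $s_n(a)\geq s_{n-1}(a)$ coordinatewise,
\item $h_n(a)\in V$ and $\rho(h_n(a),h_{n-1}(a))\leq2^{-n}$, and
\item $\chi_{n-1}(a)<\psi(h_n(a))<\chi_n(a)$.
\end{itemize}
Suppose that $s_{n-1}$ is given and $a\in A$. Let $N\subset V$ be a $\W$-clopen neighborhood of $h_{n-1}(a)$ of diameter at most $2^{-n}$. As $s_{n-1}(a)$ has finite support,
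$$O=\{z\in P:z\geq s_{n-1}(a)\text{ and }F(a,z)\in N\}$$
is a clopen neighborhood of $s_{n-1}(a)$. By Lemma \ref{ivt} some $z\in O$ satisfies $\chi_{n-1}(a)<\psi(F(a,z))<\chi_n(a)$. This is an open condition, so $z$ can be chosen with finite support. By continuity, the same value $z$ meets all three requirements on a neighborhood of $a$. Refining these neighborhoods to a clopen partition of $A$ defines $s_n$.

For each $a$, the sequence $(s_n(a))$ is increasing, and it is bounded by (H3) and (R3) because $\psi(h_n(a))<\chi(a)$. So it converges to some $s(a)\in P$. Put $h(a)=F(a,s(a))$. Then $h_n(a)\to h(a)$ in $Y$, which shows that $h(a)\in V$ and $\psi(h(a))=\chi(a)$. The convergence is uniform with respect to $\rho$, so $h:A\to Y_\W$ is continuous. Since $\pi\circ h$ is the identity on $A$, the map $h$ is an embedding, and its image
$$h(A)=\{y\in\pi^{-1}(A):h(\pi(y))=y\}$$
is $\W$-closed. Finally, each $h(a)$ is a limit in $Y$ of points $F(a',s(a))$ with $a'\in Z\setminus A$. These points are outside $h(A)$ by (R2). Hence $h(A)$ is nowhere dense in $Y$.
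\end{proof}

The last lemma constructs Knaster--Reichbach covers \cite{kr} which respect $\varphi$ and $\psi$. We will iterate it in the manner familiar from the zero-dimensional theory \cite{ve}.

\begin{ul}\label{cover}
Fix weak topologies on $X$ and $Y$. Let $U\subset X$ and $V\subset Y$ be weakly clopen, and let $A\subset U$ and $B\subset V$ be weakly closed sets which are nowhere dense in $X$ and $Y$, respectively. Let $h:A\to B$ be a homeomorphism of the weak topologies such that $\psi\circ h=\varphi+\theta$ on $A$, where $\theta$ is a constant. Suppose that $\eta>0$ and that some $a_*\in A$ satisfies
$$\varphi(a_*)<m(U)+2\eta\quad\text{and}\quad\psi(h(a_*))<m(V)+2\eta.$$
Then there are partitions $(U_i)_{i\geq1}$ of $U\setminus A$ and $(V_i)_{i\geq1}$ of $V\setminus B$ into non-empty weakly clopen sets such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the numbers $|m(V_i)-m(U_i)-\theta|$ are at most $3\eta$ and tend to $0$;
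\item if $a\in A$, $x_j\in U_{i_j}$ and $y_j\in V_{i_j}$, then $x_j\to a$ weakly if and only if $y_j\to h(a)$ weakly.
\end{enumerate}
\end{ul}

\begin{proof}
Give both weak topologies totally bounded metrics $\rho$ of diameter at most $\eta$, and put $\eta_n=2^{-n}\eta$. By (H1),
$$\Omega_n=\{x\in U:\rho(x,a)<\eta_n\text{ and }\varphi(a)<\varphi(x)+\eta_n\text{ for some }a\in A\}$$
is a weakly open set containing $A$. Choose weakly clopen sets $U=N_0\supset N_1\supset\cdots\supset A$ with $N_n\subset\Omega_n$ for $n\geq1$. Then $\bigcap N_n=A$. Partition $N_n\setminus N_{n+1}$ into finitely many weakly clopen sets of diameter at most $\eta_n$, and call them the cells of level $n$. For every non-empty subset $O$ of such a cell there is $a\in A$ with
\begin{equation}\label{anchor}
\sup_{x\in O}\rho(x,a)\leq2\eta_n\quad\text{and}\quad\varphi(a)<m(O)+2\eta_n.
\end{equation}
Indeed, if $n=0$ take $a_*$. Otherwise choose $x\in O$ with $\varphi(x)<m(O)+\eta_n$ and use the fact that $x\in\Omega_n$. Divide $V\setminus B$ into cells in the same way, and enumerate the cells on each side.

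We define $U_i$, $V_i$ and $a_i\in A$ recursively. Let $i$ be odd. The sets $U_1,\ldots,U_{i-1}$ do not cover $U\setminus A$, because $A$ is not open. Take the first cell in $U$ which they do not cover, let $n=n_i$ be its level, and let $U_i$ be its uncovered part. Choose $a_i$ as in \eqref{anchor} for $O=U_i$. Then
$$t:=m(U_i)+2\eta_n+\theta>\psi(h(a_i)).$$
Let $N\subset V\setminus(V_1\cup\cdots\cup V_{i-1})$ be a weakly clopen neighborhood of $h(a_i)$ of diameter at most $\eta_n$. Lemma \ref{ivt} gives $t\in\psi(N)$. As $B$ is nowhere dense in $Y$, there is $y\in N\setminus B$ with $|\psi(y)-t|<\eta_n$. By (H1), $y$ has a weakly clopen neighborhood $V_i\subset N\setminus B$ on which $\psi>t-\eta_n$. Then $|m(V_i)-t|\leq\eta_n$. When $i$ is even, do the same with the two sides exchanged.

Every cell is eventually covered, so we obtain partitions. No cell is selected twice and each level has finitely many cells, so $n_i\to\infty$. For every $i$ we have
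$$|m(V_i)-m(U_i)-\theta|\leq3\eta_{n_i},\quad \sup_{x\in U_i}\rho(x,a_i)\leq2\eta_{n_i},\quad\sup_{y\in V_i}\rho(y,h(a_i))\leq2\eta_{n_i}.$$
This proves (i). If $x_j\to a$ weakly as in (ii), then $i_j\to\infty$ because each $U_i$ is weakly closed and misses $a$. Hence $a_{i_j}\to a$, $h(a_{i_j})\to h(a)$ and $y_j\to h(a)$ weakly. The converse is symmetric.
\end{proof}

\begin{ut}\label{char}
Let $Z$ be ample. An almost zero-dimensional space $X$ is homeomorphic to $Z\times\E$ if and only if
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X_\W$ embeds as a closed subset of $Z$ for some witness topology $\W$,
\item $X$ is a countable union of nowhere dense C-sets, and
\item $X$ is $Z$-rich.
\end{enumerate}
\end{ut}

\begin{proof}
We first check that $Z\times\E$ has these properties. The topology which $\E$ inherits from $\Q^\omega$ is an $F_{\sigma\delta}$ witness topology, and every zero-dimensional absolute $F_{\sigma\delta}$ embeds as a closed subset of $\Q^\omega$ \cite{ve}. So (a) follows from ampleness. The sets $Z\times\{x\in\E:x_0=q\}$, $q\in\Q$, give (b). For (c), choose rationals $r_i$ with $1/i\leq r_i^2\leq2/i$ and define
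\begin{equation}\label{zeta}
\zeta:P\to\E,\qquad\zeta(z)=(0,z_1r_1,z_2r_2,\ldots).
\end{equation}
This map is continuous and $\|\zeta(z)\|_{\ell^2}^2\geq\|z\|$. Let $\U$ consist of the products of $Z$ with open balls of $\E$. A non-empty open subset of $Z\times\E$ contains a set $e(Z)\times\{x\}$, where $e:Z\to Z$ is a closed embedding. Put $F(a,z)=(e(a),x+\zeta(z))$ and $\pi(b,y)=e^{-1}(r(b))$, where $r$ retracts $Z$ onto $e(Z)$. Then (R1)--(R3) hold.

It remains to show that any two spaces $X$ and $Y$ satisfying (a)--(c) are homeomorphic. Fix witness topologies as in (a), and functions $\varphi$ and $\psi$ as above. Write $X=\bigcup_{n<\omega} X_n$ and $Y=\bigcup_{n<\omega} Y_n$ as in (b). Note that neither space has isolated points.

For each finite sequence $s$ of positive integers we will define non-empty clopen sets $U_s\subset X$ and $V_s\subset Y$, a number $\eta_s>0$, and a bijection $h_s:A_s\to B_s$ between subsets of $U_s$ and $V_s$. Write $c_s=m(V_s)-m(U_s)$. Begin with $U_\varnothing=X$, $V_\varnothing=Y$ and $\eta_\varnothing=1$.

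Suppose that $U_s$, $V_s$ and $\eta_s$ are given and that $s$ has length $2n$. Pick $a_*\in U_s$ with $\varphi(a_*)<m(U_s)+\eta_s$, and put
$$A_s=(X_n\cap U_s)\cup\{a_*\},\qquad\theta_s=c_s+\eta_s.$$
Choose a weak topology on $X$ in which $U_s$ is clopen and $A_s$ is closed. By Lemma \ref{finer}, $A_s$ in this topology is homeomorphic to a closed nowhere dense subset of $Z$. On it the function $\varphi+\theta_s$ is lower semicontinuous and at least $m(V_s)+\eta_s$. Lemma \ref{emb} provides a weak topology on $Y$ in which $V_s$ is clopen, and a weak homeomorphism $h_s$ of $A_s$ onto a weakly closed, nowhere dense set $B_s\subset V_s$, such that
\begin{equation}\label{shift}
\psi\circ h_s=\varphi+\theta_s\quad\text{on }A_s.
\end{equation}
In particular $\psi(h_s(a_*))<m(V_s)+2\eta_s$. Lemma \ref{cover} with $\eta=\eta_s$ now gives partitions $(U_{s^\frown i})_{i\geq1}$ of $U_s\setminus A_s$ and $(V_{s^\frown i})_{i\geq1}$ of $V_s\setminus B_s$. Put $\eta_{s^\frown i}=2^{-i}\eta_s$.

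If $s$ has length $2n+1$, exchange the two spaces and construct $h_s^{-1}$ instead. Then $B_s\supset Y_n\cap V_s$, and \eqref{shift} holds with $\theta_s=c_s-\eta_s$.

The sets $A_s$ are pairwise disjoint, and those with $|s|\leq2n$ cover $X_n$. So they partition $X$, and $U_s=\bigcup_{t\succeq s}A_t$. The same holds in $Y$. Thus $H=\bigcup_s h_s$ is a bijection from $X$ onto $Y$ with $H(U_s)=V_s$ for all $s$. Since $|\theta_s-c_s|=\eta_s$, $|c_{s^\frown i}-\theta_s|\leq3\eta_s$ and $\eta_{s^\frown i}\leq\eta_s/2$, we have $|\theta_t-c_s|\leq8\eta_s$ whenever $t\succeq s$. Hence, by \eqref{shift} and Lemma \ref{cover}(i),
\begin{equation}\label{error}
\sup_{x\in U_{s^\frown i}}|\psi(H(x))-\varphi(x)-\theta_s|\leq8\eta_{s^\frown i}+|c_{s^\frown i}-\theta_s|\longrightarrow0\quad\text{as }i\to\infty.
\end{equation}

Let $x_j\to a$ in $X$, where $a\in A_s$. Eventually $x_j\in U_s$, so we may assume that either all $x_j$ belong to $A_s$, or each $x_j$ belongs to some $U_{s^\frown i_j}$. Use the weak topologies chosen at $s$. In the first case $H(x_j)\to H(a)$ weakly, and $\psi(H(x_j))\to\psi(H(a))$ by \eqref{shift}. In the second case $i_j\to\infty$, and the same two conclusions follow from Lemma \ref{cover}(ii) and \eqref{error}. By (H2), $H(x_j)\to H(a)$ in $Y$. Thus $H$ is continuous, and by symmetry so is $H^{-1}$.
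\end{proof}

\section{$\K(\E)$ is stable}

Let $\mathcal P$ be the power set of $2^{<\omega}$, topologized as a Cantor set, and let
$$\I:=\{a\in\mathcal P:a\text{ contains no infinite chain}\}.$$
Let $\Fin\simeq\Q$ be the set of eventually zero sequences in $2^\omega$. For $a\in\mathcal P$ define $f_a:2^\omega\to2^\omega$ by
$$f_a(\xi)(m)=1\iff\xi\restriction m\in a.$$
The map $(a,\xi)\mapsto f_a(\xi)$ is continuous, $f_a$ determines $a$, and $a\in\I$ if and only if $f_a(2^\omega)\subset\Fin$. Both $\I$ and $\K(\Q)$ are coanalytic. The following lemma is a form of their classical universality; compare \cite[Section 27]{kec} and \cite{mic}.

\begin{ul}\label{univ}
Let $C$ be a zero-dimensional coanalytic space. Every neighborhood of $\varnothing$ in $\I$ contains a copy of $C$ which is closed in $\I$, and every non-empty open subset of $\K(\Q)$ contains a copy of $C$ which is closed in $\K(\Q)$. In particular, $\K(\Q)$ is ample.
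\end{ul}

\begin{proof}
Assume that $C\subset2^\omega$. There is a continuous map $x\mapsto T_x$ from $2^\omega$ to the trees on $\omega$ such that $x\in C$ if and only if $T_x$ has no infinite branch \cite[Theorem 27.1]{kec}. The map $\kappa(n_0,\ldots,n_{l-1})=0^{n_0}1\cdots0^{n_{l-1}}1$ is an order embedding of $\omega^{<\omega}$ into $2^{<\omega}$. Put
$$a_x=\{0^\frown\kappa(t):t\in T_x\}\cup\{1^{m+1}0:x(m)=1\}.$$
Then $x\mapsto a_x$ embeds $2^\omega$ into $\mathcal P$, and $a_x\in\I$ if and only if $x\in C$. This gives a closed copy of $C$ in $\I$. Prefixing all strings by a long block of zeros moves it into any given neighborhood of $\varnothing$.

Next, index the terms of an injective sequence in $\Q\setminus\{0\}$ converging to $0$ as $q_t$, $t\in2^{<\omega}$. The map
$$a\mapsto f_a(2^\omega)\oplus(\{0\}\cup\{q_t:t\in a\})$$
embeds the compact space $\mathcal P$ into $\K(2^\omega\oplus\Q)$. The preimage of $\K(\Fin\oplus\Q)\simeq\K(\Q)$ is $\I$. So $\I$, and hence $C$, embeds as a closed subset of $\K(\Q)$. Finally, every non-empty open subset of $\K(\Q)$ contains a set $\{E\cup K:K\in\K(I)\}$, where $E$ is finite and $I\subset\Q\setminus E$ is non-empty and clopen in $\Q$. This set is a closed copy of $\K(\Q)$.
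\end{proof}

\begin{ut}\label{coan}
An almost zero-dimensional space is homeomorphic to $\K(\Q)\times\E$ if and only if it is coanalytic, is a countable union of nowhere dense C-sets, and is $\K(\Q)$-rich.
\end{ut}

\begin{proof}
By Theorem \ref{char} and Lemma \ref{univ}, we only need to show that if $X$ is coanalytic and $\W$ is a witness topology, then $X_\W$ is coanalytic. The identity maps $X\to X_\W$ and $X_\W\to X$ are Borel. They extend to Borel maps $i$ and $j$ between completions of these spaces \cite[Theorem 12.2]{kec}. Then $X_\W=\{y:j(y)\in X\text{ and }i(j(y))=y\}$ is coanalytic.
\end{proof}

\begin{ut}\label{hyper}
$\K(\E)\simeq\K(\Q)\times\E$.
\end{ut}

\begin{proof}
If $C$ is a C-set in $\E$, then $\{K:K\subset C\}$ and $\{K:K\cap C\neq\varnothing\}$ are C-sets in $\K(\E)$. Finite intersections of such sets provide neighborhood bases, so $\K(\E)$ is almost zero-dimensional (see also \cite{z1}). It is coanalytic because its complement in $\K(\ell^2)$ is a projection of the Borel set $\{(K,x):x\in K\setminus\E\}$.

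Let $\pr:\E\to\Q$ be given by $\pr(x)=x_0$. For $I$ in a countable clopen basis of $\Q$ and $q\in I$, consider
$$\{K\in\K(\E):\pr(K)\cap I=\{q\}\}.$$
This is a C-set, being a continuous preimage of a closed subset of the zero-dimensional space $\K(\Q)$. It is nowhere dense, since we can add to any of its members an arbitrarily nearby point with first coordinate in $I\setminus\{q\}$. These countably many sets cover $\K(\E)$, because every non-empty compact subset of $\Q$ has an isolated point.

To prove richness, let $\U$ consist of the sets $\K(O)$, where $O$ is an open ball of $\E$. A non-empty open $W\subset\K(\E)$ contains a finite set $E$. Fix $x\in E$. Choose a non-empty clopen subset $I$ of $\Q$ which misses $\pr(E)$ and lies so close to $x_0$ that the map
$$F(a,z)=E\cup\{(q,x_1,x_2,\ldots)+\zeta(z):q\in a\},\qquad a\in\K(I),\ z\in P,$$
satisfies (R1). Here $\zeta$ is the map in \eqref{zeta}, and $\K(I)\simeq\K(\Q)$. Let $\pi(K)=\pr(K)\cap I$ when this set is non-empty, and let $\pi(K)$ be a fixed member of $\K(I)$ otherwise. Both maps are continuous, and (R2) and (R3) hold. Now apply Theorem \ref{coan}.
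\end{proof}

\begin{uc}\label{stable}
$X\times\K(\E)\simeq\K(\E)$ if and only if $X$ is coanalytic and almost zero-dimensional. In particular, $\K(\E)^\omega\simeq\K(\E)$.
\end{uc}

\begin{proof}
Necessity holds because $X$ embeds as a closed subset of the product. Conversely, properties (b) and (c) of Theorem \ref{char} pass from $\K(\E)$ to its product with any space, so Theorems \ref{coan} and \ref{hyper} apply. For the last assertion take $X=\K(\E)^\omega$.
\end{proof}

\section{Homeomorphism groups of pseudoboundaries}

Let $M$ be a manifold without boundary of dimension at least $2$, or a Hilbert cube manifold. Then $\HH(M)$ is a Polish group. We say that a set $S$ can be \textbf{moved off} a set $E$ if $h(S)\cap E=\varnothing$ for homeomorphisms $h$ arbitrarily close to the identity in $\HH(M)$. Every finite subset of $M$ can be moved off every closed nowhere dense set.

Let $\M$ be a family of compact subsets of $M$ which is invariant under $\HH(M)$ and contains the closed subsets of its members. Let $\M_\sigma$ be the family of countable unions of members of $\M$. Given a family $\mathcal V$ of open sets, $h\in\HH(M)$ is \textbf{limited by} $\mathcal V$ if for each $x$ either $h(x)=x$ or $\{x,h(x)\}$ lies in a member of $\mathcal V$. A set $B\in\M_\sigma$ is an \textbf{$\M$-absorber} if for every $S\in\M$ and every family $\mathcal V$ of open sets, some $h\in \HH(M)$ limited by $\mathcal V$ maps $S\cap\bigcup\mathcal V$ into $B$. The image of an absorber under a homeomorphism of $M$ is an absorber, and so is every member of $\M_\sigma$ which contains an absorber. We need West's uniqueness theorem.

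\begin{up}[\cite{west}; see also {\cite[Section 1.2]{fake}}]\label{west}
If $B$ and $B'$ are $\M$-absorbers and $\mathcal V$ is an open cover of $M$, then some $h\in\HH(M)$ limited by $\mathcal V$ maps $B$ onto $B'$.
\end{up}

For $k<\omega$, we say that $\M$ has \textbf{type $k$} if:
\begin{enumerate}[label=(M\arabic*)]
\item the members of $\M$ are nowhere dense and have dimension at most $k$, and every non-empty open set contains a member of $\M$ homeomorphic to the sphere $S^k$;
\item some open subset of $M$ can be identified with a product $\C\times Y$, and a point $y_0\in Y$ can be chosen, so that every Cantor set in the line $L=\R\times\{y_0\}$ belongs to $\M$, and each arc in $L$ either belongs to $\M$ or can be moved off every member of $\M$.
\end{enumerate}

In the next three lemmas, $\M$ has type $k$, $B=\bigcup_{i<\omega}B_i$ is an $\M$-absorber with $B_i\in\M$, and $G=\HH(M,B)$. Then $\dim B\leq k$ by the countable sum theorem. By (M1) and absorption, every non-empty open set contains a $k$-sphere lying in $B$. Also, $G$ is dense in $\HH(M)$: given $h\in\HH(M)$, Proposition \ref{west} provides $f$ arbitrarily close to the identity with $f(h(B))=B$.

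We obtain clopen sets from essential maps, following the idea which Oversteegen and Tymchatyn \cite{ot} used for homeomorphism groups of Menger compacta.

\begin{ul}\label{sphere}
If $S\subset B$ is a $k$-sphere and $N\subset M$ is open, then
$$[S,N]:=\{f\in G:f(S)\cap N\neq\varnothing\}$$
is a union of clopen subsets of $G$.
\end{ul}

\begin{proof}
Let $g\in[S,N]$. There is a map $p:g(S)\to S^k$ which is not null-homotopic and which sends $g(S)\setminus N$ into a single point $*$. Indeed, collapse the complement of a small open disk in $g(S)\cap N$, or take a bijection if $k=0$. Extend $p$ by the value $*$ on $B\setminus N$. It is then continuous on the closed subset $g(S)\cup(B\setminus N)$ of $B$. Since $\dim B\leq k$, it extends to a continuous map $p:B\to S^k$ \cite[Theorem VI 4]{hw}. The homotopy class of $p\circ f\restriction S$ is a locally constant function of $f\in G$. So the set of $f$ for which this map is not null-homotopic is clopen. It contains $g$ and lies in $[S,N]$.
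\end{proof}

\begin{ul}\label{cat}
$G$ is coanalytic and almost zero-dimensional, and it is a countable union of nowhere dense C-sets.
\end{ul}

\begin{proof}
A homeomorphism $f$ belongs to $G$ if and only if $x\in B\Leftrightarrow f(x)\in B$ for all $x\in M$. So $G$ is coanalytic.

Let $O\subset M$ be open and $E\subset M$ closed. If $g\in G$ and $g(O)\not\subset E$, choose a $k$-sphere $S\subset B$ in $O\setminus g^{-1}(E)$. Then $[S,M\setminus E]$ contains $g$ and misses $\{f\in G:f(O)\subset E\}$. By Lemma \ref{sphere} the latter is a C-set. Since $M$ is locally compact, finite intersections of such sets provide neighborhood bases for the compact-open topology. Thus $G$ is almost zero-dimensional.

Fix a $k$-sphere $S\subset B$. For $i<\omega$ and $N$ in a countable basis of $M$, put
$$G_{N,i}=\{f\in G:\varnothing\neq f(S)\cap N\subset B_i\}=[S,N]\setminus[S,N\setminus B_i].$$
These sets cover $G$, by Baire's theorem applied to $f(S)$. By Lemma \ref{sphere} and the Lindel\"of property, each is a countable union of C-sets. It remains to see that $G_{N,i}$ has empty interior. Let $f\in G_{N,i}$ and choose $x\in S$ with $f(x)\in N$. As $f(x)$ can be moved off $B_i$, the open set $\{h\in\HH(M):h(x)\in N\setminus B_i\}$ has $f$ in its closure. Since $G$ is dense in $\HH(M)$, it follows that $f$ is a limit of members of $G\setminus G_{N,i}$.
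\end{proof}

To prove richness we construct two families of homeomorphisms first, and then choose the absorber to fit them. The second family adapts the constructions of Erd\H{o}s spaces in homeomorphism groups from \cite{men,line}.

\begin{ul}\label{fam}
The absorber $B$ can be chosen so that the following holds. There are a Cantor set $\Sigma\subset M$, an open set $\Omega\supset\Sigma$, and continuous maps $a\mapsto u_a$ from $\mathcal P$ to $\HH(M)$ and $z\mapsto v_z$ from $P$ to $G$, such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $u_\varnothing$ and $v_0$ are the identity, and every $v_z$ is the identity on $\Omega$;
\item $a\mapsto u_a\restriction\Sigma$ is one-to-one;
\item if $a\in\I$ then $u_a\in G$, and if $a\notin\I$ then $u_a(B\cap\Sigma)\not\subset B$;
\item the identity has an open neighborhood $O$ in $G$ such that $v_{z'}^{-1}v_z\in O^{-1}O$ implies $\big|\|z\|-\|z'\|\big|<1$.
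\end{enumerate}
\end{ul}

\begin{proof}
We work in the open set $\C\times Y$ of (M2). Homeomorphisms with compact support in this set are extended to $M$ by the identity.

\smallskip
\noindent\emph{The maps $u_a$.} Choose a neighborhood basis at $y_0$ of compact sets $Y_m$ with $Y_{m+1}\subset\Int Y_m$. Let $\lambda_m:Y\to[0,1]$ be continuous, equal to $1$ on $Y_{m+1}$ and to $0$ off $Y_m$. Let $\mathbb D$ be the closed unit disk. For $(i,j)\in\{0,1\}^2$ put
$$e_{(i,j)}(w)=(-1)^j\Big(\frac{i+1}4+\frac w{10}\Big).$$
The four disks $e_{(i,j)}(\mathbb D)$ are disjoint and lie in $\{|w|<3/4\}$. For a string $s$ of length $m$ over $\{0,1\}^2$, let $e_s=e_{s(0)}\circ\cdots\circ e_{s(m-1)}$, and call $D_s=e_s(\mathbb D)\times Y_m$ a block of level $m$. The blocks of each level are disjoint, and their diameters tend to $0$ uniformly with the level. Hence
$$\Sigma=\bigcap_{m<\omega}\bigcup_{|s|=m}D_s$$
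is a Cantor set in $L$. We identify it with $(\{0,1\}^2)^\omega=2^\omega\times2^\omega$ by addresses, and put $\Sigma_0=2^\omega\times\Fin$.

Let $\beta:[0,1]\to[0,1]$ be continuous, with $\beta=1$ on $[0,3/4]$ and $\beta(1)=0$. For $|s|=m$ define a homeomorphism $t_s$ supported in $D_s$ by
$$t_s(e_s(w),y)=\big(e_s\big(w\exp(\pi\sqrt{-1}\,\beta(|w|)\lambda_m(y))\big),y\big),\qquad w\in\mathbb D.$$
Since $-e_{(i,j)}=e_{(i,1-j)}$, it maps $D_{s^\frown(i,j)^\frown r}$ onto $D_{s^\frown(i,1-j)^\frown r}$ for every string $r$. So $t_s$ permutes the blocks of every level. On $\Sigma\cap D_s$ it changes the $m$th digit of the second coordinate and nothing else.

For $a\in\mathcal P$, let $T^a_m$ be the product of those $t_s$ for which $|s|=m$ and the string of first coordinates of $s$ belongs to $a$. Put $g^a_m=T^a_m\circ\cdots\circ T^a_0$. For $l>m$, the map $T^a_l$ preserves each block of level $m$ and is the identity outside these blocks. Consequently $g^a_l(x)$ and $g^a_m(x)$ are equal or lie in one block of level $m$, and the same is true of the inverses. Thus $g^a_m$ converges to a homeomorphism $u_a$, uniformly on $M$ and uniformly in $a$. Each map $a\mapsto g^a_m$ is locally constant, so $a\mapsto u_a$ is continuous. If $x\notin\Sigma$, then $u_a(x)=g^a_m(x)$ for all large $m$. On $\Sigma$ we have
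\begin{equation}\label{action}
u_a(\xi,\xi')=(\xi,\xi'+f_a(\xi)),
\end{equation}
with coordinatewise addition modulo $2$. This proves (2).

\smallskip
\noindent\emph{The maps $v_z$.} Write the points of $\C\times Y=\R\times(\R\times Y)$ as $(r,p)$, and let $p_0=(0,y_0)$. Let $(\sigma_t)$ be a flow on $\R$ which fixes every point outside $(2,3)$ and is conjugate on $(2,3)$ to the translation flow of $\R$. Choose continuous functions $\mu_i:\R\times Y\to[0,1]$ with $\mu_i(p_0)=1$ and with compact supports decreasing to $\{p_0\}$. For $z\in P$ put
$$\tau_z=\sum_{i\geq1}\frac{z_i}i\,\mu_i,\qquad v_z(r,p)=(\sigma_{\tau_z(p)}(r),p).$$
Since $|\tau_z-\tau_{z'}|\leq d(z,z')$, this defines a continuous map from $P$ to $\HH(M)$. Condition (1) holds with $\Omega=\{|w|<2\}\times Y$. Each $v_z$ preserves the arc $J=[2,3]\times\{p_0\}\subset L$. If $x\notin J$, then $v_z(x)=v_{z'}(x)$ for some $z'$ of finite support.

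\smallskip
\noindent\emph{The absorber.} We first observe that $\Sigma$ can be moved off any closed nowhere dense set $E$. Take $m$ large, and choose $f$ close to the identity with $f(e_s(0),y_0)\notin E$ whenever $|s|=m$. Let $g$ be the homeomorphism supported in the blocks of level $m$ and given there by
$$g(e_s(w),y)=\big(e_s(|w|^{l\lambda_m(y)}w),y\big).$$
It is close to the identity for every $l\geq 1$, and $f(g(\Sigma))\cap E=\varnothing$ when $l$ is large.

It follows that the open sets $\{h\in\HH(M):h(\Sigma)\cap B_i=\varnothing\}$ are dense. If $J\notin\M$, then by (M2) the same holds with $J$ in place of $\Sigma$. By Baire's theorem we may replace $B$ by an image $h^{-1}(B)$ which misses $\Sigma$, and which also misses $J$ if $J\notin\M$. Let $J^*=J$ if $J\in\M$, and $J^*=\varnothing$ otherwise.

Let $\Gamma$ be the countable group generated by the maps $t_s$ and the maps $v_z$ with $z$ of finite support. It preserves $\Sigma$, $\Sigma_0$ and $J$. By (M2), $\Sigma_0\in\M_\sigma$. So
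$$\bigcup_{\gamma\in\Gamma}\gamma(B\cup\Sigma_0\cup J^*)$$
belongs to $\M_\sigma$ and contains $B$. It is therefore an absorber, and we take it as our new $B$. Now $B$ is $\Gamma$-invariant, $B\cap\Sigma=\Sigma_0$, and $B\cap J$ is either $J$ or empty.

Each $v_z$ preserves $J$ and moves every other point within its $\Gamma$-orbit. Hence $v_z\in G$. Each $u_a$ moves every point outside $\Sigma$ within its $\Gamma$-orbit, so (3) follows from \eqref{action}. Finally, let $q=(5/2,p_0)$. The closure $R$ of $\{(\sigma_t(5/2),p_0):|t|\geq1\}$ misses $q$. Choose $O$ so that no member of $O^{-1}O$ sends $q$ into $R$. Since $v_{z'}^{-1}v_z(q)=(\sigma_{\|z\|-\|z'\|}(5/2),p_0)$, we obtain (4).
\end{proof}

\begin{ut}\label{group}
Let $M$ be a manifold without boundary of dimension at least $2$, or a Hilbert cube manifold. If $\M$ has type $k$ for some $k<\omega$ and $B$ is an $\M$-absorber, then $\HH(M,B)\simeq\K(\E)$.
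\end{ut}

\begin{proof}
By Proposition \ref{west}, different absorbers give conjugate groups. So we may assume that $B$ is as in Lemma \ref{fam}. By Theorems \ref{coan} and \ref{hyper} and Lemma \ref{cat}, it suffices to show that $G=\HH(M,B)$ is $\K(\Q)$-rich. Let $\U$ consist of the left translates of the set $O$ from Lemma \ref{fam}(4).

Let $W\subset G$ be open and $g\in W$. By Lemma \ref{univ} there is a closed copy $Z$ of $\K(\Q)$ in $\I$ such that $gu_a\in W$ for all $a\in Z$. Define
$$F:Z\times P\to G,\qquad F(a,z)=gu_av_z.$$
Then (R1) holds. If $F(a,z)$ and $F(a,z')$ lie in one member of $\U$, then $v_{z'}^{-1}v_z\in O^{-1}O$, and so $\big|\|z\|-\|z'\|\big|<1$. This gives (R3).

To construct $\pi$, let $\overline Z$ be the closure of $Z$ in $\mathcal P$ and put
$$C=\{f\in G:f\restriction\Omega=u_a\restriction\Omega\text{ for some }a\in\overline Z\}.$$
For $f\in C$ the parameter $a=:\alpha(f)$ is unique by Lemma \ref{fam}(2). It belongs to $\overline Z\cap\I=Z$ by Lemma \ref{fam}(3). The map $\alpha:C\to Z$ is continuous, because $a\mapsto u_a\restriction\Sigma$ is a continuous injection of the compact space $\mathcal P$ into the space of maps from $\Sigma$ to $M$.

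We claim that $C$ is a C-set. Let $f\in G\setminus C$. For each $a\in\overline Z$, the maps $f$ and $u_a$ differ at some point of $\Omega$. So there are a $k$-sphere $S\subset B\cap\Omega$ and an open set $N$ with $f(S)\subset N$ and $u_a(S)\cap\overline N=\varnothing$. Then $u_b(S)\cap N=\varnothing$ for all $b$ near $a$. By compactness of $\overline Z$, the intersection of finitely many of these sets $[S,N]$ misses $C$. By Lemma \ref{sphere} this intersection contains a clopen neighborhood of $f$, proving the claim.

Proposition \ref{ret} now gives a retraction $r:G\to C$. Put $\pi(f)=\alpha(r(g^{-1}f))$. Since $u_av_z$ agrees with $u_a$ on $\Omega$, we have $\pi(F(a,z))=a$. This is (R2).
\end{proof}

We can now answer Question \ref{q1}. Let $B^\omega_k$ denote the absorber for the $Z$-sets of dimension at most $k$ in the Hilbert cube, which was constructed by Dijkstra \cite{fake}.

\begin{uc}\label{main}
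If $n\geq2$ and $0\leq k<n$, then $\HH(\R^n,B^n_k)\simeq\K(\E)$. Also, $\HH([0,1]^\omega,B^\omega_k)\simeq\K(\E)$ for every $k<\omega$.
\end{uc}

\begin{proof}
We check that $\M^n_k$ has type $k$. The space $N^n_k$ is $k$-dimensional and has empty interior. It contains the boundary of every $(k+1)$-dimensional box with edges parallel to the axes and vertices in $N^n_0$. This gives (M1). For (M2), write $\R^n=\C\times\R^{n-2}$ and let $L$ be the first coordinate axis. If $k\geq1$, a translate of $L$ lies in $N^n_k$, so every compact subset of $L$ belongs to $\M^n_k$.

Suppose that $k=0$. Every Cantor set in $L$ has a translate in $N^n_0$, by Baire's theorem. A compact subset of $N^n_0$ is covered by finitely many open cubes of an arbitrarily fine rational grid. By shrinking it inside each cube, we can move it off any closed nowhere dense set. Conjugation shows that all members of $\M^n_0$ have this property. Taking inverses, we see that each arc in $L$ can be moved off each member of $\M^n_0$.

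In the Hilbert cube, use the open set $(0,1)^2\times[0,1]^\omega\simeq\C\times[0,1]^\omega$. Here $Z$-sets are nowhere dense, and any $Z$-set can be moved off any other. A compact set on which all but finitely many coordinates are constant is a $Z$-set. Hence (M1) and (M2) hold in this case too.
\end{proof}

Together with Theorem \ref{hyper}, this also completes the answer to Question \ref{q2}.

\begin{uc}
$\K(\E)$ is homeomorphic to a topological group, and is therefore homogeneous.
\end{uc}

\begin{ur}
For $1\leq k<n$, the closed subsets of tame compact polyhedra of dimension at most $k$ in $\R^n$ also form a family of type $k$. So Theorem \ref{group} covers the positive-dimensional polyhedral pseudoboundaries of \cite{gs} in all cases where they are absorbers for this family.
\end{ur}

\begin{ur}
The condition on Cantor sets in (M2) cannot be omitted. The family of finite subsets of $\R^n$, $n\geq 2$, meets all the other requirements with $k=0$. Its absorbers are countable dense sets, so by Proposition \ref{p2} the resulting group is homeomorphic to the Borel space $\E$.
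\end{ur}

\end{document}
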